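# Optimal Bayesian recovery of the pair potential of a Gibbs point process at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Gibbs point process in $\mathbb R^d$ with a smooth hard core and finite interaction range, we consider the inverse problem of recovering the activity and the pair potential from one configuration, observed in a window of volume of order $N$. We study posterior distributions built from the exact conditional likelihood and Gaussian process priors. For an $\alpha$-smooth potential they contract, and their means converge, at the $L^2$-rate $N^{-\alpha/(2\alpha+d)}$, or $N^{-\alpha/(2\alpha+1)}$ in the radial case. We prove that these rates are minimax optimal. Activity and temperature are arbitrary, and the Gibbs measure need not be unique, stationary or mixing. For radial potentials a hierarchical prior adapts to $\alpha$, up to a logarithm. We also obtain a Lipschitz stability version of Henderson's uniqueness theorem.

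## 1 Introduction

Gibbs point processes describe interacting particles in statistical mechanics and dependent point patterns in spatial statistics. In the pairwise model, a configuration $\omega$ has weight

$$
e^{\nu\,\#\omega}\prod_{\{x,y\}\subset\omega}e^{-\varphi(x-y)}, \tag{1}
$$

where $e^\nu$ is the activity and $\varphi$ is the pair potential divided by the temperature. The task is to infer the function $\varphi$ from a single large configuration. Its noiseless counterpart, the recovery of $\varphi$ from the pair correlations, is Henderson's inverse problem [20].

Nonparametric Bayesian methods for this task go back to Heikkinen and Penttinen [19]; see also [3]. We know of no result on their consistency. The obstacle is dependence. Uniqueness and mixing of the Gibbs measure are in general known only for dilute or weakly interacting systems, and they are expected to fail when the system condenses or freezes. Pseudo-likelihood methods sidestep this, but the likelihood contains the partition function, whose normalised logarithm develops a corner at a first order phase transition. There the Kullback–Leibler divergence is linear rather than quadratic in the perturbation of the parameter, and the usual prior mass calculation loses a power of $N$.

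In this article we show that the posterior nevertheless attains the optimal nonparametric rate, for every activity, every temperature and every Gibbs measure. We treat potentials of finite range and arbitrary sign outside a known smooth hard core, whose radius may be as small as desired.

Our starting point is the approach of Giordano and Nickl [16] to an elliptic inverse problem, which builds on [26]. They control the forward map in a *dual Sobolev norm*, for which Gaussian small ball probabilities are large. They rescale the prior so that the posterior stays in a bounded set of smooth functions, and return to the parameter by a *stability estimate*. In their problem the weak norm reflects elliptic regularity. Here we use it to pay for the possible phase transition. We prove that, apart from a boundary term, a perturbation $h$ of the potential produces an information distance of at most

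$$
CN\big(\|h\|_{L^2}^2+\|h\|_{(H^\alpha)^*}\big). \tag{2}
$$

The second term is not squared. However, a Gaussian prior of regularity $\alpha$ gives the events $\{\|h\|_{(H^\alpha)^*}\le\delta^2\}$ and $\{\|h\|_{L^2}\le\delta\}$ probabilities of the same exponential order at the optimal rate $\delta$, so nothing is lost. Behind (2) is the observation that the pair correlation function, divided by $e^{-\varphi}$, is an averaged autocorrelation of the conditional intensity. In every phase it therefore has twice as many derivatives as $\varphi$. This ratio is the cavity function of liquid state theory, where it is known to be more regular than the potential [18].

We now discuss related work. In parametric models, Dereudre and Lavancier [8] proved consistency of the maximum likelihood estimator without mixing assumptions, but without a rate. Asymptotic normality is known under weak dependence [21, 24]. Parametric pseudo-likelihood estimators are asymptotically normal regardless of phase transitions [22, 6]. The closest nonparametric results are those of Morsli [27], who gives consistency rates for a kernel estimator, and of Ba, Coeurjolly and Cuevas-Pacheco [2], who study basis expansions; an early proposal is [9]. These papers concern stationary processes and do not use the exact likelihood, and we are not aware of an earlier minimax lower bound. For posterior contraction in intensity estimation for point processes, see [15].

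A rigorous infinite volume version of Henderson's theorem is due to Frommer, Hanke and Jansen [11]. It covers potentials of infinite range but is not quantitative. Our stability estimate expresses strong convexity of the pressure. For lattice systems, strict convexity goes back to [17], and strong convexity has been used for learning interactions in [1].

Section 2 states the results and Section 3 proves them. Appendix A contains a contraction theorem for general priors, and Appendix B collects background facts.

## 2 Main results

### 2.1 An inverse problem for Gibbs point processes

#### 2.1.1 Notation

Let $d\ge1$. We write $H^s$ for the Sobolev space of integer order $s$, on $\mathbb R^d$ unless a domain is indicated. Let $\mathcal O=((-1,0)\cup(0,1))^d$, a union of $2^d$ open unit cubes, and set

$$
\|h\|_{-s}=\sup\Big\{\int_{\mathcal O} hg:\ \|g\|_{H^s(\mathcal O)}\le1\Big\}.
$$

The test functions $g$ may jump across the coordinate hyperplanes. The Hellinger distance is $d_H(p,p')=\|\sqrt p-\sqrt{p'}\|_{L^2}$. Constants $c,C$, and those implied by $\lesssim$ and $\simeq$, may depend on the model, the prior and stated norm bounds. They never depend on $N$, on a configuration, or on the choice of Gibbs measure.

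#### 2.1.2 Parameter spaces

Fix $r_0\in(0,1/2)$ and an even smooth function $b:\mathbb R^d\to[0,1]$ with $b(u)=0$ for $|u|\le r_0$ and $b(u)=1$ for $|u|\ge1/2$. We take $\varphi=F-\log b$ in (1), so that the interaction function is

$$
e_F=b\,e^{-F}.
$$

The core $b$ makes the model well defined whatever the sign of $F$. The unknown $F$ is continuous and vanishes outside $\{r_0/4<|u|<1\}$. We consider two linear spaces $\mathcal F$ of such functions, each with an effective dimension $d'$:

- the *general model*, where $F$ is even and $d'=d$;
- the *radial model*, where $F(u)=f(|u|)$ and $d'=1$.

Let $H^\alpha_K$ consist of those $F\in\mathcal F\cap H^\alpha$ supported in $K=\{r_0/2\le|u|\le3/4\}$. Values of $F$ on $\{|u|\le r_0\}$ do not affect the model, and the number $3/4$ only fixes the unit of length. For $\theta=(\nu,F)\in\mathbb R\times\mathcal F$ put

$$
\|\theta\|_\infty=|\nu|+\|F\|_\infty,\qquad \|\theta\|_b=|\nu|+\|\sqrt b\,F\|_{L^2}.
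$$

#### 2.1.3 Observation model

Let $\Omega$ be the space of sets $\omega\subset\mathbb R^d$ whose points are more than $r_0$ apart, and write $\omega_\Lambda=\omega\cap\Lambda$. For a bounded Borel set $\Lambda$, let $\pi_\Lambda=\sum_{n\ge0}dx_1\cdots dx_n/n!$ be the Lebesgue–Poisson measure on its finite subsets. Given a boundary condition $\xi\in\Omega$ outside $\Lambda$, the Gibbs distribution in $\Lambda$ has $\pi_\Lambda$-density

$$
p_{\theta,\Lambda}(\omega|\xi)=\frac{e^{\nu\#\omega}}{Z_{\theta,\Lambda}(\xi)}\prod_{\{x,y\}\subset\omega\cup\xi,\ \{x,y\}\cap\Lambda\ne\emptyset}e_F(x-y).
$$

Its support does not depend on $\theta$. Adding a point $x$ to a configuration multiplies its weight by the conditional intensity

$$
\lambda_\theta(x,\omega)=e^\nu\prod_{w\in\omega}e_F(x-w)\le e^{\nu+C\|F\|_\infty},\qquad \omega\in\Omega, \tag{3}
$$

where the bound holds because of the hard core.

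For $\ell\ge10$ let $N=\ell^d$, $\Lambda_N=[0,\ell]^d$ and $W_N=[-1,\ell+1]^d$. Let $\mathcal G_N(\theta)$ be the set of laws on $\Omega$ under which $\omega_{W_N}$, given $\omega_{W_N^c}$, has density $p_{\theta,W_N}(\cdot|\omega_{W_N^c})$. The same property then holds for all Borel subsets of $W_N$.

The set $\mathcal G(\theta)=\bigcap_N\mathcal G_N(\theta)$ of infinite volume Gibbs measures is non-empty [7], and may have many elements. The set $\mathcal G_N(\theta)$ also contains the Gibbs distribution in any container that includes $W_N$, with any boundary condition. We observe $\omega_{W_N}$, where $\omega$ has an arbitrary law $P_0\in\mathcal G_N(\theta_0)$, with expectation $E_0$.

#### 2.1.4 The posterior distribution

We use the likelihood conditional on the boundary layer,

$$
p^N_\theta=p_{\theta,\Lambda_N}(\omega_{\Lambda_N}|\omega_{\Lambda_N^c}).
$$

It depends only on the data, and it is the correct conditional density for every law in $\mathcal G_N(\theta)$. A Borel prior $\Pi$ on $\mathbb R\times\mathcal F$ gives the posterior

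$$
\Pi(B|\omega_{W_N})=\frac{\int_Bp^N_\theta\,d\Pi(\theta)}{\int p^N_\theta\,d\Pi(\theta)}.
$$

### 2.2 Statistical convergence rates

#### 2.2.1 Rescaled Gaussian priors

**Condition 1.** *The integers $k,\alpha$ satisfy*

$$
d/2<k\le\alpha\le2k,\qquad d(\alpha-k)\le2\alpha+d'.
$$

*The base prior $\Pi'$ is a centred Gaussian Borel measure on $\mathcal F\cap H^k$ whose reproducing kernel Hilbert space (RKHS) $\mathcal H$ embeds continuously into $H^\alpha$.*

Whittle–Matérn processes with a cut-off satisfy this for all large $\alpha$, and for all $\alpha\ge4$ if $d\le3$. For them $H^\alpha_K$ embeds continuously into $\mathcal H$; see Example 11.

Let $F'\sim\Pi'$ and $\nu'\sim N(0,1)$ be independent. Following [26, 16], define

$$
\Pi_N=\text{law of }\frac{(\nu',F')}{\sqrt N\delta_N},\qquad \delta_N=N^{-\alpha/(2\alpha+d')}. \tag{4}
$$

**Theorem 2.** *Assume Condition 1. For every $R>0$ there are $L,M>0$ such that, for all large $N$, all $\theta_0$ with $|\nu_0|+\|F_0\|_{\mathcal H}\le R$ and all $P_0\in\mathcal G_N(\theta_0)$,*

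$$
E_0\,\Pi_N\Big(\|\theta-\theta_0\|_b>L\delta_N\ \text{ or }\ |\nu|+\|F\|_{H^k}>M\ \Big|\ \omega_{W_N}\Big)\le4e^{-N\delta_N^2}.
$$

The radius $R$ is arbitrary and is not used by the prior. The theorem therefore covers all activities and temperatures. The posterior mean converges at the same rate.

**Theorem 3.** *In the setting of Theorem 2, let $\bar\theta_N$ be the posterior mean. There is $L>0$ such that, for all large $N$ and uniformly in $\theta_0$ and $P_0$,*

$$
P_0\big(\|\bar\theta_N-\theta_0\|_b>L\delta_N\big)\le3e^{-N\delta_N^2}.
$$

By the Borel–Cantelli lemma, the rate holds almost surely along $\ell\in\mathbb N$ under any fixed $P_0\in\mathcal G(\theta_0)$.

#### 2.2.2 Randomly truncated series priors

In the radial model we also consider a prior that depends on neither $N$ nor $\alpha$. Fix $\chi\in C_c^\infty((r_0/4,1))$ equal to one on $[r_0/2,3/4]$. Let $\Pi$ be the law of $(\nu,F)$, where

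$$
F(u)=\chi(|u|)\sum_{j=1}^Jg_j\sin(\pi j|u|), \tag{5}
$$

$J$ is Poisson with mean one, $\nu,g_1,g_2,\dots$ are standard normal, and all are independent. The loss is now measured on the interaction function.

**Theorem 4.** *Consider the radial model and the prior (5). For an integer $\alpha>d/2$ let $\varepsilon_N=(\log N/N)^{\alpha/(2\alpha+1)}$. For every $\nu_0\in\mathbb R$ and $F_0\in H^\alpha_K$ there is $L>0$ such that, for all large $N$ and all $P_0\in\mathcal G_N(\theta_0)$,*

$$
E_0\,\Pi\Big(|\nu-\nu_0|+\|\sqrt{e_F}-\sqrt{e_{F_0}}\|_{L^2}>L\varepsilon_N\ \Big|\ \omega_{W_N}\Big)\le4e^{-N\varepsilon_N^2}.
$$

#### 2.2.3 Optimality

The rate $\delta_N$ cannot be improved in any neighbourhood of any parameter, even if the activity is known.

**Theorem 5.** *Let $\alpha>d/2$ be an integer, $\nu_0\in\mathbb R$, $F_0\in H^\alpha_K$ and $R>0$. There is $c>0$ such that*

$$
\liminf_{N\to\infty}\ \inf_{\hat F}\ \sup_{F\in H^\alpha_K:\ \|F-F_0\|_{H^\alpha}\le R}\ \ \sup_{P\in\mathcal G_N(\nu_0,F)}P\big(\|\sqrt b(\hat F-F)\|_{L^2}>c\delta_N\big)\ge\frac12,
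$$

*where the infimum is over all estimators based on $\omega_{W_N}$. If $\nu_0$ is below a threshold depending on $d,r_0,\|F_0\|_\infty$, the same holds with $\mathcal G$ in place of $\mathcal G_N$.*

### 2.3 Stability in Henderson's problem

A stationary $P\in\mathcal G(\theta)$ has an intensity $\rho$ and a pair density $\rho^{(2)}$, defined by

$$
E\sum_{x\ne y\in\omega}\phi(x,y)=\iint\phi(x,y)\rho^{(2)}(y-x)\,dx\,dy.
$$

By (3) and (6) below, $\rho^{(2)}\lesssim b$. These two quantities determine $\theta$ in a Lipschitz way, even where they are not themselves determined by $\theta$.

**Theorem 6.** *For every $M$ there is $C$ such that, whenever $\|\theta_i\|_\infty\le M$ and $P_i\in\mathcal G(\theta_i)$ are stationary, $i=1,2$,*

$$
\|\theta_1-\theta_2\|_b\le C|\rho_1-\rho_2|+C\Big(\int_{\{|u|<1,\ b>0\}}\frac{(\rho_1^{(2)}-\rho_2^{(2)})^2}{b}\Big)^{1/2}.
$$

### 2.4 Concluding discussion

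#### 2.4.1 Computation

The log-likelihood is concave in $\theta$, so the posterior arising from (4) is log-concave. The partition function is not explicit, but auxiliary variable MCMC methods [25] avoid it by simulating from the model. Such simulation may be slow at low temperature, and we make no claim about running times.

#### 2.4.2 Open problems

Smoothness of $b$ is used only in Section 3.1. In particular Theorem 6 also holds for a discontinuous core, but our proof does not give the optimal posterior rate in that case. We also leave open an unknown core, potentials of infinite range, and the coverage of credible sets.

## 3 Proofs

We first prove the forward estimate (2) and a stability estimate. The contraction results then follow from Theorem 10 in Appendix A.

We use the second order Georgii–Nguyen–Zessin identity [7]. For $P\in\mathcal G_N(\theta)$ and measurable $\phi\ge0$,

$$
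E\sum_{x\ne y\in\omega_{W_N}}\phi(x,y,\omega)=\iint_{W_N^2}E\big[\phi(x,y,\omega\cup\{x,y\})\lambda_\theta(x,\omega)\lambda_\theta(y,\omega)\big]e_F(x-y)\,dx\,dy. \tag{6}
$$

To verify it, condition on $\omega_{W_N^c}$ and single out two integration variables in the series defining $\pi_{W_N}$.

### 3.1 A forward estimate in a dual Sobolev norm

**Proposition 7.** *Let $d/2<k\le\alpha\le2k$ be integers and $M>0$. Suppose that $\theta=\theta_0+(a,h)$, with $|\nu_0|+\|F_0\|_{H^\alpha}\le M$ and $|a|+\|h\|_{H^k}\le M$. Then, for all $P_0\in\mathcal G_N(\theta_0)$,*

$$
\log E_0\frac{p^N_{\theta_0}}{p^N_\theta}\lesssim N\mathcal E(a,h),\qquad \mathcal E(a,h):=|a|+\|h\|_{L^2}^2+\|h\|_{-\alpha}+N^{-1/d}\|h\|_{-k}.
$$

The gain of derivatives comes from the following lemma.

**Lemma 8.** *Let $f,g$ have $H^k$-norm at most one on every unit cube of $\mathbb R^d$, and let $\Lambda=[0,\ell]^d$. Each of the functions*

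$$
u\mapsto\int_{\Lambda\cap(\Lambda-u)}f(x)g(x+u)\,dx,\qquad u\mapsto\int_\Lambda f(x)g(x+u)\,dx
$$

*can be written on $\mathcal O$ as $y_1+y_2$, where $|D^iy_1|\lesssim\ell^d$ for $|i|\le2k$ and $|D^iy_2|\lesssim\ell^{d-1}$ for $|i|\le k$.*

*Proof.* Take a smooth partition of unity $\psi_j=\psi(\cdot-j)$, $j\in\mathbb Z^d$, with $\psi$ supported in $(-1,1)^d$, and write $f=\sum_j\psi_jf$.

If $j\in[2,\ell-2]^d$, the restriction on the domain of integration has no effect on the $j$-th term. For multi-indices $|i'|,|i''|\le k$,

$$
D_u^{i'+i''}\int(\psi_jf)(x)g(x+u)\,dx=(-1)^{|i'|}\int D^{i'}(\psi_jf)(x)\,D^{i''}g(x+u)\,dx,
$$

which is bounded by the Cauchy–Schwarz inequality. These $O(\ell^d)$ terms form $y_1$.

Only $O(\ell^{d-1})$ other terms are non-zero. Fix one, and let $u$ range over one of the cubes of $\mathcal O$. Consider the first integral and the $n$-th coordinate. On the support of $\psi_j$, the only constraint that can fail is $\min(x_n,x_n+u_n)\ge0$ if $j_n\le\ell/2$, and $\max(x_n,x_n+u_n)\le\ell$ otherwise. The sign of $u_n$ is fixed, so the constraint either always concerns $x_n$ or always concerns $x_n+u_n$.

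Let $T$ be the projection onto the coordinates of the second kind. After the substitution $x\mapsto x-Tu$, the term equals

$$
\int_U(\psi_jf)(x-Tu)\,g(x+u-Tu)\,dx,
$$

where $U$ is a product of lines and half-lines that does not depend on $u$. Its derivatives up to order $k$ are bounded, again by Cauchy–Schwarz. For the second integral the same argument applies with $T=0$. ∎

*Proof of Proposition 7.* Write $\Lambda=\Lambda_N$, $e_0=e_{F_0}$, and

$$
S(\omega)=a\,\#\omega_\Lambda-\sum_{\{x,y\}\subset\omega,\ \{x,y\}\cap\Lambda\ne\emptyset}h(x-y),\qquad \bar S=S-E_0S. \tag{7}
$$

The variable $S$ is bounded on $\Omega$, and $Z_{\theta,\Lambda}/Z_{\theta_0,\Lambda}=E_0[e^S|\omega_{\Lambda^c}]$. The Cauchy–Schwarz and Jensen inequalities give

$$
E_0\frac{p^N_{\theta_0}}{p^N_\theta}=E_0\Big[e^{-\bar S}E_0[e^{\bar S}|\omega_{\Lambda^c}]\Big]\le\big(E_0e^{-2\bar S}\big)^{1/2}\big(E_0e^{2\bar S}\big)^{1/2}.
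$$

Since $S$ is linear in $(a,h)$ and $M$ is arbitrary, it suffices to bound $\log E_0e^{\bar S}$.

Let $dQ=e^SdP_0/E_0e^S$. Non-negativity of the Kullback–Leibler divergence $\mathrm{KL}(Q\|P_0)$ gives $\log E_0e^{\bar S}\le E_QS-E_0S$. We claim that

$$
E_QS-E_0S\lesssim N\mathcal E(a,h). \tag{8}
$$

As $\#\omega_\Lambda\lesssim N$, the first term of $S$ contributes at most $CN|a|$. For the second, define

$$
\lambda(x)=\lambda_\theta(x,\omega),\qquad \tilde\lambda(x)=e^{\nu_0}\prod_{w\in\omega_\Lambda}e_F(x-w)\prod_{w\in\omega_{\Lambda^c}}e_0(x-w).
$$

For $x\in\Lambda$, the definition of $S$ shows that

$$
e^{S(\omega\cup\{x,y\})}\lambda_{\theta_0}(x,\omega)\lambda_{\theta_0}(y,\omega)e_0(x-y)=e^{S(\omega)}e_F(x-y)\lambda(x)\times\begin{cases}\lambda(y),&y\in\Lambda,\\ \tilde\lambda(y),&y\notin\Lambda.\end{cases}
$$

Every pair that contributes to (7) lies in $W_N$. By (6), the $Q$-expectation of the sum in (7) is therefore $\int he_FY$, where $Y=E_Qy_\omega$ and

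$$
y_\omega(u)=\frac12\int_{\Lambda\cap(\Lambda-u)}\lambda(x)\lambda(x+u)\,dx+\int_{\Lambda\setminus(\Lambda-u)}\lambda(x)\tilde\lambda(x+u)\,dx. \tag{9}
$$

Let $Y_0$ be the function $Y$ obtained for $(a,h)=0$. Then

$$
E_QS-E_0S\le CN|a|+\int h(e_0-e_F)Y+\int he_0Y_0-\int he_0Y. \tag{10}
$$

Since $|e_0-e_F|\lesssim|h|$ and $0\le Y\lesssim N$, the first integral is at most $CN\|h\|_{L^2}^2$.

On a unit cube, the hard core allows only boundedly many factors of $\lambda$ and $\tilde\lambda$ to differ from one. As $H^k$ of a cube is a Banach algebra for $k>d/2$, both functions have bounded $H^k$-norms on all unit cubes, uniformly in $\omega\in\Omega$. For the same reason $\|e_0\|_{H^\alpha(\mathcal O)}\lesssim1$.

By (9), $y_\omega$ is a linear combination of three functions covered by Lemma 8. Since $\alpha\le2k$, we obtain $y_\omega=y_1+y_2$ with

$$
\|e_0y_1\|_{H^\alpha(\mathcal O)}\lesssim N,\qquad\|e_0y_2\|_{H^k(\mathcal O)}\lesssim N^{1-1/d}.
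$$

Hence $|\int he_0y_\omega|\lesssim N\|h\|_{-\alpha}+N^{1-1/d}\|h\|_{-k}$ for every $\omega\in\Omega$. Taking expectations bounds the last integral in (10). The integral involving $Y_0$ is bounded in the same way, and (8) follows. ∎

### 3.2 Stability estimates

We use conditional independence of separated blocks, as in Besag's coding method [4]. The cube $\Lambda_N$ contains $n\simeq N$ cubes $\Gamma_1,\dots,\Gamma_n$ of side $5$ at mutual distance at least one. Under $p_{\theta,\Lambda_N}$, and given the configuration $\xi$ outside these blocks, the $\omega_{\Gamma_j}$ are independent with densities

$$
p_{\theta,j}=p_{\theta,\Gamma_j}(\cdot|\xi).
$$

Define

$$
\varrho(\theta,\theta_0)=\min\big\{1,\ |\nu-\nu_0|+\|\sqrt{e_F}-\sqrt{e_{F_0}}\|_{L^2}\big\}.
$$

By the mean value theorem,

$$
\varrho(\theta,\theta_0)\simeq\|\theta-\theta_0\|_b\quad\text{on sets bounded in }\|\cdot\|_\infty. \tag{11}
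$$

As in [16], it is useful to have a stability estimate that treats its two arguments differently.

**Lemma 9.** *Let $\|\theta_0\|_\infty\le M$. For all $j$ and $\xi$, and all $\theta,\theta'$ with no bound on their norms,*

$$
d_H(p_{\theta,j},p_{\theta',j})\lesssim\|\theta-\theta'\|_\infty,\qquad \varrho(\theta,\theta_0)\lesssim d_H(p_{\theta,j},p_{\theta_0,j}).
$$

*Proof.* The number of points in $\Gamma_j$ is bounded, and so is the number of interacting pairs that meet it. Hence $|\log(p_{\theta,j}/p_{\theta',j})|\lesssim\|\theta-\theta'\|_\infty$ on the common support. The first claim follows from

$$
|\sqrt p-\sqrt{p'}|\le\tfrac12\sqrt{p+p'}\,|\log(p/p')|.
$$

For the second, write $\eta=d_H(p_{\theta,j},p_{\theta_0,j})$, $s=Z_{\theta,\Gamma_j}(\xi)^{-1/2}$ and $s_0=Z_{\theta_0,\Gamma_j}(\xi)^{-1/2}$. By (3), $s_0\simeq1$. If $x$ lies in the central unit cube of $\Gamma_j$ and $|u|<1$, then neither $x$ nor $x+u$ interacts with $\xi$. Keeping only the configurations $\emptyset$, $\{x\}$ and $\{x,x+u\}$ gives

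$$
\eta^2\ge(s-s_0)^2+(se^{\nu/2}-s_0e^{\nu_0/2})^2+\frac12\int_{|u|<1}\big(se^\nu\sqrt{e_F}-s_0e^{\nu_0}\sqrt{e_{F_0}}\big)^2du.
$$

As $\varrho\le1$, we may assume that $\eta$ is below a small constant. The first two terms then give $s\simeq1$, $|\nu-\nu_0|\lesssim\eta$ and $|se^\nu-s_0e^{\nu_0}|\lesssim\eta$. The third now yields $\|\sqrt{e_F}-\sqrt{e_{F_0}}\|_{L^2}\lesssim\eta$. ∎

**Proof of Theorem 6.** Let $E_i$ denote expectation under $P_i$. Apply the chain rule for the Kullback–Leibler divergence and keep only the conditional divergence of the blocks. Since $\mathrm{KL}\ge d_H^2$, Lemma 9 and (11) give

$$
E_1\log\frac{p^N_{\theta_1}}{p^N_{\theta_2}}+E_2\log\frac{p^N_{\theta_2}}{p^N_{\theta_1}}\gtrsim N\|\theta_1-\theta_2\|_b^2. \tag{12}
$$

Let $\Lambda'=[1,\ell-1]^d$. For every boundary condition $\xi$,

$$
Z_{\theta_i,\Lambda'}(\emptyset)\le Z_{\theta_i,\Lambda_N}(\xi)\le Z_{\theta_i,\Lambda'}(\emptyset)\,e^{C\ell^{d-1}}.
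$$

The lower bound follows by restricting to $\omega\subset\Lambda'$. The upper bound follows by adding the points in $\Lambda_N\setminus\Lambda'$ one at a time and using (3).

The partition functions in (12) therefore cancel up to $O(\ell^{d-1})$. Pairs crossing the boundary also contribute $O(\ell^{d-1})$. Dividing by $N$ and letting $N\to\infty$, we find

$$
(\nu_1-\nu_2)(\rho_1-\rho_2)-\frac12\int(F_1-F_2)(\rho^{(2)}_1-\rho^{(2)}_2)\gtrsim\|\theta_1-\theta_2\|_b^2.
$$

The Cauchy–Schwarz inequality completes the proof. ∎

### 3.3 Proofs for Section 2.2.1

We verify the hypotheses of Theorem 10, using the facts (G1)–(G4) of Appendix B. Put $m=N^{1/(2\alpha+d')}$, so that $\delta_N=m^{-\alpha}$ and $N\delta_N^2=m^{d'}$.

*Prior mass.* Let $\mathcal B_N$ be the set of $\theta_0+(a,h)$ with

$$
|a|\le\delta_N^2,\qquad\|h\|_\infty\le\delta_N,\qquad\|h\|_{-\alpha}\le\delta_N^2,\qquad\|h\|_{H^k}\le1. \tag{13}
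$$

Take $g$ in the unit ball of $H^k(\mathcal O)$. Extend it from each cube of $\mathcal O$ to $\mathbb R^d$ and cut its Fourier transform at frequency $m$. This gives $g=g_1+g_2$ with $\|g_1\|_{L^2(\mathcal O)}\lesssim m^{-k}$ and $\|g_2\|_{H^\alpha(\mathcal O)}\lesssim m^{\alpha-k}$. Hence (13) implies $\|h\|_{-k}\lesssim m^{-\alpha-k}$.

The inequality $d(\alpha-k)\le2\alpha+d'$ says exactly that $N^{-1/d}m^{-\alpha-k}\le\delta_N^2$. Proposition 7 therefore gives

$$
\log E_0[p^N_{\theta_0}/p^N_\theta]\lesssim N\delta_N^2\qquad\text{for }\theta\in\mathcal B_N.
$$

By (G3) and the entropy bounds (19),

$$
-\log\Pi'\big(\|F'\|_\infty\le m^{d'/2-\alpha}\big)\lesssim m^{d'},\qquad-\log\Pi'\big(\|F'\|_{-\alpha}\le m^{d'/2-2\alpha}\big)\lesssim m^{d'}. \tag{14}
$$

For $(a,h)\sim\Pi_N$, these are the second and third events in (13). The first event has probability at least a fixed negative power of $m$, and the probability of the fourth tends to one. All four are closed, convex and symmetric. The squared RKHS norm of $\theta_0$ under $\Pi_N$ is at most $R^2m^{d'}$. Thus (G1) and (G2) give $\Pi_N(\mathcal B_N)\ge e^{-Cm^{d'}}$, and (15) holds for some $A$.

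*Approximating sets.* Let

$$
\mathcal A_N=\big\{\theta:\ |\nu|+\|F\|_{H^k}\le M,\ \ F=F_1+F_2,\ \|F_1\|_\infty\le\delta_N,\ \|F_2\|_{\mathcal H}\le M\big\}.
$$

By (G4) and the first bound in (14), $\Pi_N(\mathcal A_N^c)\le e^{-cM^2m^{d'}}$ for large $M$. Fix $M$ with $cM^2\ge4A+6$. By (19), $\mathcal A_N$ is covered by $e^{Cm^{d'}}$ balls of $\|\cdot\|_\infty$-radius $3\delta_N$. Hence (16) holds.

**Proof of Theorem 2.** The sets $\mathcal A_N$ are uniformly bounded in $\|\cdot\|_\infty$. The claim follows from (18) and (11). ∎

**Proof of Theorem 3.** The posterior mean exists, because $p^N_\theta\le e^{CN\|\theta\|_\infty}$ and the prior is Gaussian. With $\mathcal D_N$ as in Theorem 10, Jensen's inequality and (11) give

$$
\|\bar\theta_N-\theta_0\|_b\le C\delta_N+\int_{\mathcal D_N}\|\theta-\theta_0\|_b\,d\Pi_N(\theta|\omega_{W_N}).
$$

The integrand has bounded $L^2(\Pi_N)$-norm. By (17) and Markov's inequality, the integral exceeds $\delta_N$ with probability at most $2e^{-N\delta_N^2}+C\delta_N^{-1}e^{-2N\delta_N^2}$. For large $N$ this is at most $3e^{-N\delta_N^2}$. ∎

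### 3.4 Proof for Section 2.2.2

We apply Theorem 10 with rate $\varepsilon_N$. Let $J_N=\lceil(N/\log N)^{1/(2\alpha+1)}\rceil$, so that $J_N^{-\alpha}\simeq\varepsilon_N$ and $J_N\log N\simeq N\varepsilon_N^2$.

Write $F_0(u)=f_0(|u|)$. Let $c_j$ be the sine coefficients of $f_0$ on $(0,1)$, and let $P_N$ be the projection onto the first $J_N$ sines. Every $f\in H^\alpha$ with compact support in $(0,1)$ satisfies

$$
\|P_Nf\|_{H^\alpha(0,1)}\lesssim\|f\|_{H^\alpha},\qquad\|f-P_Nf\|_{L^2(0,1)}\lesssim J_N^{-\alpha}\|f\|_{H^\alpha}.
$$

Since $\chi f_0=f_0$, the radial function $h_N$ with profile $\chi P_Nf_0-f_0$ is bounded in $H^\alpha$ and has $\|h_N\|_{L^2}\lesssim\varepsilon_N$. For $g$ in the unit ball of $H^\alpha(\mathcal O)$ and $\bar g$ as in (20), orthogonality gives

$$
\Big|\int h_Ng\Big|=\big|\langle f_0-P_Nf_0,\ \chi\bar g-P_N(\chi\bar g)\rangle_{L^2(0,1)}\big|\lesssim J_N^{-2\alpha}.
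$$

Thus $\|h_N\|_{-\alpha}\lesssim\varepsilon_N^2$.

Let $\mathcal B_N$ consist of the parameters (5) with $J=J_N$, $|\nu-\nu_0|\le N^{-2}$, and $|g_j-c_j|\le N^{-2}$ for $j\le J_N$. There $F-F_0-h_N$ has $H^\alpha$-norm $O(J_N^{\alpha+1}N^{-2})=O(N^{-1})$. Proposition 7 with $k=\alpha$ gives $\log E_0[p^N_{\theta_0}/p^N_\theta]\lesssim N\varepsilon_N^2$ on $\mathcal B_N$. Moreover

$$
\Pi(\mathcal B_N)\ge\frac{(cN^{-2})^{J_N+1}}{e\,J_N!}\ge e^{-CN\varepsilon_N^2},
$$

so (15) holds.

Let $\mathcal A_N$ consist of the parameters with $J\le MJ_N$ and $|\nu|,|g_j|\le N$. Poisson and Gaussian tail bounds give $\Pi(\mathcal A_N^c)\le e^{-cMJ_N\log N}$ for large $N$. A grid of mesh $N^{-2}$ in the coefficients covers $\mathcal A_N$ by $e^{CMJ_N\log N}$ balls of radius $\varepsilon_N$. So (16) holds for large $M$. Since $L\varepsilon_N<1$ for large $N$, Theorem 4 follows from (18). ∎

### 3.5 Proof for Section 2.2.3

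Let $m=N^{1/(2\alpha+d')}$. In the radial model put $I=(1/2,3/4)$. In the general model let $I$ be a cube inside $\{1/2<|u|<3/4\}\cap(0,1)^d$. Choose a non-zero $\psi\in C_c^\infty((0,1)^{d'})$ orthogonal to all polynomials of degree less than $\alpha$. Place in $I$ a number $\simeq m^{d'}$ of disjoint cells $v_i+m^{-1}(0,1)^{d'}$. For signs $\sigma=(\sigma_i)$ and $0<t<1$, put

$$
f_\sigma=t\,m^{-\alpha}\sum_i\sigma_i\,\psi(m(\cdot-v_i)).
$$

Set $h_\sigma(u)=f_\sigma(|u|)$ in the radial model and $h_\sigma(u)=f_\sigma(u)+f_\sigma(-u)$ in the general one. Then $\|h_\sigma\|_{H^\alpha}\lesssim t$ and $\|h_\sigma\|_\infty\lesssim t\delta_N$.

On each cell, an $H^\alpha$-function differs in $L^2$ from a polynomial of degree less than $\alpha$ by at most $Cm^{-\alpha}$ times its $H^\alpha$-norm on that cell. Summing over cells, and using (20) in the radial model, gives $\|h_\sigma\|_{-\alpha}\lesssim t\delta_N^2$.

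By the Varshamov–Gilbert bound [14], there are at least $e^{cm^{d'}}$ sign vectors whose $h_\sigma$ are $c't\delta_N$-separated in $L^2$. Note that $b=1$ on their supports.

Let $V$ be the cube of side $3\ell$ concentric with $W_N$. Let $P_\sigma$ and $P_*$ be the Gibbs distributions in $V$, with empty boundary condition, for $\theta_\sigma=(\nu_0,F_0+h_\sigma)$ and $(\nu_0,F_0)$ respectively. Then $P_\sigma\in\mathcal G_N(\theta_\sigma)$.

Define $S$ by (7) with $\Lambda=V$ and $(a,h)=(0,h_\sigma)$, so that $P_\sigma$ is the tilt of $P_*$ by $e^S$. The proof of (8) applies with $k=\alpha$. Indeed, (6) holds on $V$, and the second integral in (9) is absent because there are no points outside $V$. Hence

$$
\mathrm{KL}(P_\sigma\|P_*)\le E_\sigma S-E_*S\lesssim tN\delta_N^2=t\,m^{d'}.
$$

For small $t$ and large $N$, Fano's inequality shows that any rule for identifying $\sigma$ from $\omega_V$ errs with probability at least $3/4$ under some $P_\sigma$. The separation of the $h_\sigma$ gives the first claim.

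For the second claim, let $\bar\lambda$ bound (3) for all $\theta_\sigma$, and let $\kappa_d$ be the volume of the unit ball. If $\nu_0$ is small enough, then $\bar\lambda\kappa_d<1$. We compare two boundary conditions on $V$ by the standard birth-and-death coupling; compare [10].

Points are proposed by a Poisson process of rate $\bar\lambda$ on $V\times\mathbb R$. Each carries a unit exponential lifetime and a uniform mark. In each of the two chains, a proposal is accepted if its mark is below the current conditional intensity divided by $\bar\lambda$. There are almost surely arbitrarily early times at which no proposal is alive, so this defines a stationary pair of processes. By reversibility, their marginals are the two Gibbs distributions.

Let $D(x)\le\bar\lambda$ be the intensity of points present in exactly one chain. Suppose that $x$ is at distance at least one from $V^c$. A proposal at $x$ can be treated differently only if the chains already differ within distance one of $x$. Therefore

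$$
D(x)\le\bar\lambda\int_{|y-x|<1}D(y)\,dy.
$$

Iterating gives $D\le\bar\lambda(\bar\lambda\kappa_d)^{\ell-2}$ on $W_N$. Now average over the boundary condition. The law of $\omega_{W_N}$ under any $P\in\mathcal G(\theta_\sigma)$ is then within total variation distance $CN(\bar\lambda\kappa_d)^{\ell-2}=o(1)$ of its law under $P_\sigma$. This proves Theorem 5. ∎

## Appendix A: A contraction theorem for general priors

The following result adapts the testing approach of [12, 13]; compare Theorem 13 in [16].

**Theorem 10.** *Let $\|\theta_0\|_\infty\le M$, $P_0\in\mathcal G_N(\theta_0)$ and $\delta>0$. Suppose that a prior $\Pi$ and Borel sets $\mathcal B_N,\mathcal A_N$ satisfy, for some constants $A,A'>0$,*

$$
\Pi(\mathcal B_N)\ge e^{-AN\delta^2},\qquad\sup_{\theta\in\mathcal B_N}\log E_0[p^N_{\theta_0}/p^N_\theta]\le AN\delta^2, \tag{15}
$$

$$
\Pi(\mathcal A_N^c)\le e^{-(4A+6)N\delta^2},\qquad\mathcal A_N\text{ is covered by }e^{A'N\delta^2}\text{ balls of }\|\cdot\|_\infty\text{-radius }A'\delta. \tag{16}
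$$

*Let $\mathcal D_N=\mathcal A_N^c\cup\{\theta:\varrho(\theta,\theta_0)>L\delta\}$, where $L$ is large enough in terms of $A,A',M$ and the model. Then there is an event $\mathcal C_N$ with $P_0(\mathcal C_N^c)\le2e^{-N\delta^2}$ such that, for all measurable $w\ge0$,*

$$
E_0\Big[1_{\mathcal C_N}\int_{\mathcal D_N}w\,d\Pi(\cdot|\omega_{W_N})\Big]\le2\|w\|_{L^2(\Pi)}e^{-2N\delta^2}. \tag{17}
$$

*In particular,*

$$
E_0\,\Pi(\mathcal D_N|\omega_{W_N})\le4e^{-N\delta^2}. \tag{18}
$$

*Proof.* *Tests.* We use an explicit version of Birgé's robust tests [5], with the statistic of [29]. Cover $\mathcal A_N\cap\mathcal D_N$ by at most $e^{A'N\delta^2}$ balls of radius $2A'\delta$ centred in that set, and let $\theta_1$ be a centre. Work conditionally on the configuration outside the blocks of Section 3.2, and put

$$
T_j=\frac{p_{\theta_1,j}-p_{\theta_0,j}}{p_{\theta_1,j}+p_{\theta_0,j}}(\omega_{\Gamma_j}),\qquad\Delta=\sum_j\int\frac{(p_{\theta_1,j}-p_{\theta_0,j})^2}{p_{\theta_1,j}+p_{\theta_0,j}}\,d\pi_{\Gamma_j}.
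$$

The $T_j$ are independent functions of the data, bounded by one. By Lemma 9,

$$
\Delta\ge\sum_jd_H^2(p_{\theta_1,j},p_{\theta_0,j})\ge cL^2N\delta^2.
$$

The mean of $\sum_jT_j$ is $-\Delta/2$ under $\theta_0$ and $\Delta/2$ under $\theta_1$. In both cases the second moments of the $T_j$ sum to at most $\Delta$.

Let $\|\theta-\theta_1\|_\infty\le2A'\delta$. For large $L$, Lemma 9 gives $\eta^2:=\sum_jd_H^2(p_{\theta,j},p_{\theta_1,j})\le\Delta/100$. The identity

$$
p-p'=2\sqrt{p'}(\sqrt p-\sqrt{p'})+(\sqrt p-\sqrt{p'})^2
$$

and Cauchy–Schwarz show that the mean of $\sum_jT_j$ under $\theta$ is at least $\Delta/2-2\eta\sqrt\Delta-\eta^2\ge\Delta/4$. The second moments sum to at most $2\Delta+2\eta^2\le3\Delta$. By Bernstein's inequality, the test $1\{\sum_jT_j>0\}$ has both conditional error probabilities at most $e^{-c\Delta}\le e^{-c'L^2N\delta^2}$.

These bounds do not depend on the conditioning. Let $\Psi$ be the maximum of the tests over all centres. For large $L$,

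$$
E_0\Psi\le e^{-N\delta^2},\qquad\sup_{\theta\in\mathcal A_N\cap\mathcal D_N}E_0\Big[(1-\Psi)\frac{p^N_\theta}{p^N_{\theta_0}}\Big]\le e^{-(4A+6)N\delta^2}.
$$

For the second bound, condition on $\omega_{\Lambda_N^c}$. The likelihood ratio then changes the law inside $\Lambda_N$ to the one with parameter $\theta$.

*The denominator.* Let $\tilde\Pi$ be $\Pi$ conditioned on $\mathcal B_N$. By Jensen's inequality and (15),

$$
E_0\Big(\int\frac{p^N_\theta}{p^N_{\theta_0}}\,d\tilde\Pi\Big)^{-1}\le\int E_0\frac{p^N_{\theta_0}}{p^N_\theta}\,d\tilde\Pi\le e^{AN\delta^2}.
$$

By Markov's inequality, $\int(p^N_\theta/p^N_{\theta_0})\,d\Pi\ge e^{-(2A+1)N\delta^2}$ with probability at least $1-e^{-N\delta^2}$. Let $\mathcal C_N$ be the event that this holds and $\Psi=0$.

*Conclusion.* Since $E_0[p^N_\theta/p^N_{\theta_0}]=1$, Fubini's theorem bounds the left side of (17) by

$$
e^{(2A+1)N\delta^2}\Big(e^{-(4A+6)N\delta^2}\int w\,d\Pi+\int_{\mathcal A_N^c}w\,d\Pi\Big).
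$$

Cauchy–Schwarz and (16) give (17). Taking $w=1$ gives (18). ∎

## Appendix B: Background material

**Gaussian measures.** Let $\mu$ be a centred Gaussian measure on a separable Banach space, with RKHS $\mathcal H$ and RKHS unit ball $\mathcal H_1$. We write $\mathcal N$ for covering numbers and $\Phi$ for the standard normal distribution function.

- **(G1)** For a symmetric Borel set $B$ and $h\in\mathcal H$, $\mu(h+B)\ge e^{-\|h\|_{\mathcal H}^2/2}\mu(B)$ [14, Corollary 2.6.18].
- **(G2)** For closed, convex, symmetric sets, $\mu(B\cap B')\ge\mu(B)\mu(B')$ [28].
- **(G3)** If $\log\mathcal N(\epsilon,\mathcal H_1,\|\cdot\|)\lesssim\epsilon^{-\gamma}$ with $0<\gamma<2$, then $-\log\mu(\|x\|\le\epsilon)\lesssim\epsilon^{-2\gamma/(2-\gamma)}$ as $\epsilon\to0$ [23, Theorem 1.2].
- **(G4)** For a closed set $B$, $\mu(B+t\mathcal H_1)\ge\Phi(\Phi^{-1}(\mu(B))+t)$ [14, Theorem 2.6.12]. In particular, $\mu(\|x\|>t)\le e^{-ct^2}$ for large $t$.

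**Entropy.** Under Condition 1,

$$
\log\mathcal N(\epsilon,\mathcal H_1,\|\cdot\|_\infty)\lesssim\epsilon^{-d'/\alpha},\qquad\log\mathcal N(\epsilon,\mathcal H_1,\|\cdot\|_{-\alpha})\lesssim\epsilon^{-d'/(2\alpha)}. \tag{19}
$$

The first is the classical bound for Sobolev balls [30, Section 4.10], applied to the profile $f$ in the radial model.

For the second, let $I\subset\mathbb R^{d'}$ be a cube. The embedding $\iota:H^\alpha(I)\to L^2(I)$ has singular values $O(j^{-\alpha/d'})$. The embedding $\iota^*\iota$ of $H^\alpha(I)$ into its dual therefore has singular values $O(j^{-2\alpha/d'})$. It maps the unit ball to an ellipsoid of entropy $O(\epsilon^{-d'/(2\alpha)})$.

In the general model, apply this to each cube of $\mathcal O$. In the radial model take $I=(r_0/4,1)$ and use

$$
\int f(|u|)g(u)\,du=\int_If\bar g,\qquad\bar g(r)=r^{d-1}\int_{S^{d-1}}g(rv)\,dv,\qquad\|\bar g\|_{H^\alpha(I)}\lesssim\|g\|_{H^\alpha(\mathcal O)}. \tag{20}
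$$

The last inequality holds because, for almost every $v$, the segment $\{rv:r\in I\}$ stays within one cube of $\mathcal O$.

**Example 11.** Let $G$ be the stationary centred Gaussian process on $\mathbb R^{d'}$ with spectral density $(1+|\zeta|^2)^{-\alpha}$. Its RKHS is $H^\alpha(\mathbb R^{d'})$, and its paths are locally in $H^k$ for $k<\alpha-d'/2$ [13, Chapter 11]. With $\chi$ as in (5), set

$$
F'(u)=\chi(|u|)\big(G(u)+G(-u)\big)\quad\text{or}\quad F'(u)=\chi(|u|)G(|u|)
$$

in the general and radial model respectively. The RKHS of $F'$ is the image of $H^\alpha(\mathbb R^{d'})$ under the same linear map, with the quotient norm. Hence $H^\alpha_K\subset\mathcal H\subset H^\alpha$, with continuous embeddings. With $k=\alpha-\lfloor d'/2\rfloor-1$, the inequalities of Condition 1 hold for all large $\alpha$, and for all $\alpha\ge4$ when $d\le3$.

## References

1. Anshu, A., Arunachalam, S., Kuwahara, T., and Soleimanifar, M. Sample-efficient learning of interacting quantum systems. *Nature Physics* 17 (2021).
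2. Ba, I., Coeurjolly, J.-F., and Cuevas-Pacheco, F. Pairwise interaction function estimation of Gibbs point processes using basis expansion. arXiv:2110.05391.
3. Berthelsen, K. K., and Møller, J. Non-parametric Bayesian inference for inhomogeneous Markov point processes. *Aust. N. Z. J. Stat.* 50 (2008).
4. Besag, J. Spatial interaction and the statistical analysis of lattice systems. *J. Roy. Statist. Soc. B* 36 (1974).
5. Birgé, L. Robust testing for independent non identically distributed variables and Markov chains. In *Specifying Statistical Models*, Springer, 1983.
6. Coeurjolly, J.-F., and Lavancier, F. Parametric estimation of pairwise Gibbs point processes with infinite range interaction. *Bernoulli* 23 (2017).
7. Dereudre, D. Introduction to the theory of Gibbs point processes. In *Stochastic Geometry*, Springer, 2019. arXiv:1701.08105.
8. Dereudre, D., and Lavancier, F. Consistency of likelihood estimation for Gibbs point processes. *Ann. Statist.* 45 (2017).
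9. Diggle, P. J., Gates, D. J., and Stibbard, A. A nonparametric estimator for pairwise-interaction point processes. *Biometrika* 74 (1987).
10. Ferrari, P. A., Fernández, R., and Garcia, N. L. Perfect simulation for interacting point processes, loss networks and Ising models. *Stochastic Process. Appl.* 102 (2002).
11. Frommer, F., Hanke, M., and Jansen, S. A note on the uniqueness result for the inverse Henderson problem. *J. Math. Phys.* 60 (2019).
12. Ghosal, S., and van der Vaart, A. W. Convergence rates of posterior distributions for noniid observations. *Ann. Statist.* 35 (2007).
13. Ghosal, S., and van der Vaart, A. W. *Fundamentals of Nonparametric Bayesian Inference*. Cambridge University Press, 2017.
14. Giné, E., and Nickl, R. *Mathematical Foundations of Infinite-Dimensional Statistical Models*. Cambridge University Press, 2016.
15. Giordano, M., Kirichenko, A., and Rousseau, J. Nonparametric Bayesian intensity estimation for covariate-driven inhomogeneous point processes. arXiv:2312.14073.
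16. Giordano, M., and Nickl, R. Consistency of Bayesian inference with Gaussian process priors in an elliptic inverse problem. *Inverse Problems* 36 (2020). arXiv:1910.07343.
17. Griffiths, R. B., and Ruelle, D. Strict convexity ("continuity") of the pressure in lattice systems. *Comm. Math. Phys.* 23 (1971).
18. Hansen, J.-P., and McDonald, I. R. *Theory of Simple Liquids*, 4th ed. Academic Press, 2013.
19. Heikkinen, J., and Penttinen, A. Bayesian smoothing in the estimation of the pair potential function of Gibbs point processes. *Bernoulli* 5 (1999).
20. Henderson, R. L. A uniqueness theorem for fluid pair correlation functions. *Phys. Lett. A* 49 (1974).
21. Jensen, J. L. Asymptotic normality of estimates in spatial point processes. *Scand. J. Statist.* 20 (1993).
22. Jensen, J. L., and Künsch, H. R. On asymptotic normality of pseudo likelihood estimates for pairwise interaction processes. *Ann. Inst. Statist. Math.* 46 (1994).
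23. Li, W. V., and Linde, W. Approximation, metric entropy and small ball estimates for Gaussian measures. *Ann. Probab.* 27 (1999).
24. Mase, S. Uniform LAN condition of planar Gibbsian point processes and optimality of maximum likelihood estimators of soft-core potential functions. *Probab. Theory Related Fields* 92 (1992).
25. Møller, J., Pettitt, A. N., Reeves, R., and Berthelsen, K. K. An efficient Markov chain Monte Carlo method for distributions with intractable normalising constants. *Biometrika* 93 (2006).
26. Monard, F., Nickl, R., and Paternain, G. P. Consistent inversion of noisy non-Abelian X-ray transforms. *Comm. Pure Appl. Math.* 74 (2021).
27. Morsli, N. Weak and strong consistency of non-parametric estimate of potential function for stationary and isotropic pairwise interaction point process. arXiv:1506.01892.
28. Royen, T. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East J. Theor. Stat.* 48 (2014).
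29. Suresh, A. T. Robust hypothesis testing and distribution estimation in Hellinger distance. *Proc. AISTATS* (2021).
30. Triebel, H. *Interpolation Theory, Function Spaces, Differential Operators*. North-Holland, 1978.
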